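# Subspaces of rearrangement-invariant spaces and stochastic integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y$ be an r.i. space on $[0,1]$ or $[0,\infty)$ with no sublattice isomorphic to $c_0$ or $\ell_2$. We prove that an r.i. space on $[0,1]$ embeds into $Y$ if and only if its norm is equivalent to the $Y$-norm of a stochastic integral against a process with exchangeable increments. Neither exclusion can be dropped. There is a corresponding description of all nonatomic Banach lattices which embed into $Y$.

We also show that the embedding trichotomy of Johnson, Maurey, Schechtman and Tzafriri holds whenever $Y$ does not contain $c_0$, and fails for separable r.i. spaces in general. Finally we answer negatively a question of Hernandez and Kalton on unconditional basic sequences.

## 1. Introduction

Two methods of embedding one rearrangement-invariant (r.i.) space into another are classical. One is the lattice embedding $x\mapsto x\otimes f$. The other is integration against a process with independent increments, as in the work of Bretagnolle and Dacunha-Castelle [2].

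For special target spaces $Y$ these methods, and mixtures of them, are known to account for everything. Dacunha-Castelle [5] and Raynaud and Schütt [17] described the symmetric subspaces of $L_1$ as averages of Orlicz spaces. On the other side of 2, Johnson, Maurey, Schechtman and Tzafriri [11] treated Orlicz spaces and Carothers [4] treated Lorentz spaces; there only $L_2$ and sublattices occur. Hernandez and Kalton [9] extended this to all $Y$ of nontrivial concavity which are either $r$-convex for some $r>2$, or of Orlicz-Lorentz type with lower Boyd index greater than 2.

Our purpose is to give a description which needs neither convexity nor concavity. Let $Y$ be an r.i. space on $\Omega=[0,1]$ or $[0,\infty)$, and let $a_0,a_1,\dots$ be Borel functions on $\Omega$ with $\sum a_j^2<\infty$ a.e. On an auxiliary probability space take a Brownian motion $B$, random signs $\epsilon_j$ and uniform points $U_j\in[0,1]$, all independent. For simple $x$ put
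$$\int x\,d\xi=a_0\int_0^1x\,dB+\sum_{j\ge1}a_j\epsilon_jx(U_j).$$
We call $\xi$ an *exchangeable process*. This is Kallenberg's canonical form [12] for processes with exchangeable increments, with symmetric signs. If $0<\|\int 1\,d\xi\|_Y<\infty$, let $Y_\xi$ be the completion of the simple functions under the r.i. norm $\|\int x\,d\xi\|_Y$. It is isometric to a subspace of $Y$. A single jump gives a sublattice, the Brownian term alone gives $L_2$, and a $p$-stable process gives $L_p$.

Our main result (Theorem 7.3) is the converse. *If $Y$ has no sublattice isomorphic to $c_0$ or $\ell_2$, then every r.i. space on $[0,1]$ which embeds into $Y$ is some $Y_\xi$.* The hypothesis holds, for example, for every reflexive space with an upper $p$-estimate for some $p>2$, and for every space with a lower $q$-estimate for some $q<2$. It also holds for the Lorentz spaces $L_{w,q}[0,1]$, $q\ne2$, with arbitrary weight (cf. [8]). Theorem 7.1 is the version for nonatomic lattices without symmetry. Both theorems are valid for all separable Orlicz spaces as well.

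If we exclude only $c_0$, we obtain a trichotomy (Theorem 7.4). An r.i. space $X$ on $[0,1]$ which embeds into $Y$ equals $L_2$, or is contained in $Y$, or has its Haar basis equivalent to a disjoint sequence in $Y$. Theorem 6.1 of [11] gives this when $Y$ has nontrivial concavity and the Haar basis of $X$ is unconditional.

Kalton's theorems on complemented embeddings [13] need no concavity, so one might expect separability of $Y$ to suffice here. It does not. In Theorem 8.2 we construct, for each $r>2$, a continuum of distinct separable $r$-convex r.i. spaces which all embed into each other and contain copies of $L_r$. In Theorem 8.3 we show that Theorem 7.1 of [9] fails on $[0,1]$, which answers the question left open there.

Let us describe the method. As in [13] and [9], the squares of the images of Haar functions under an operator $T$ produce a random measure $\nu$. With nontrivial concavity $\nu$ is all that matters, and Section 6 gives a short treatment which needs no symmetry of $Y$. Without concavity, square functions do not determine norms, and one must distinguish Rademacher from Gaussian variables. In Section 4 we split $\nu$ accordingly and obtain a stochastic integral operator $S$. Its boundedness comes from a central limit theorem for $T$ applied to random Riesz products with imaginary coefficients, a device going back to Salem and Zygmund. In Section 5 a second Riesz product shows that if $S$ is small on a single unit vector, then $Y$ contains $\ell_2$ as a sublattice.

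## 2. Definitions and notation

We follow [16] and [9] for terminology. Equality of r.i. spaces allows equivalent norms, $q_Y$ is the upper Boyd index, and $D_s$ is the dilation operator.

Let $\Delta=\{-1,1\}^{\mathbb N}$, with Haar measure $\lambda$. As a measure space we identify it with $[0,1]$. Let $\mathcal A_n$ be the set of *cells* determined by the first $n$ coordinates, let $CS_n$ be the span of their indicators, and put $CS=\bigcup CS_n$. The Haar function on a cell $F$ is $h_F$. If $x$ is constant on $F$, its value there is $x(F)$.

A separable nonatomic order-continuous Banach lattice can be represented on $\Delta$ with $L_\infty\subset X\subset L_1$. In Sections 3–5, $X$ is such a space. Then $CS$ is dense in $X$, and uniformly bounded sequences which are null in measure are null in $X$.

Krivine's inequality ([16], 1.f.14) says that for an operator between Banach lattices
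$$\Big\|\Big(\sum|Tx_n|^2\Big)^{1/2}\Big\|\le K_G\|T\|\,\Big\|\Big(\sum|x_n|^2\Big)^{1/2}\Big\|.\tag{2.1}$$
If $T$ is an embedding into a lattice with nontrivial concavity, the two sides are equivalent ([16], 1.d.6).

Let $Y$ be a Köthe function space on $(\Omega,\mu)$ which does not contain $c_0$, or equivalently has no sublattice isomorphic to $c_0$. Then $Y$ is order-continuous and has the Fatou property. Fix a probability $P_0$ equivalent to $\mu$ and set $\|f\|_0=\int\min(|f|,1)\,dP_0$.

We use the Kadec-Pełczyński *gliding hump* in the following form. Suppose that $\eta_l>0$ and $f_l\in Y$ are chosen successively, with $\|f_l\|_0$ sufficiently small in terms of $\eta_l$ and the earlier choices. Then there are disjoint $y_l$ with $\|f_l-y_l\|_Y\le\eta_l$.

If $Y$ is r.i., its norm also applies to functions on the product of $\Omega$ with a probability space, and the resulting space is isometric to $Y$. The letters $\epsilon$ and $\gamma$, with or without indices, denote independent signs and standard Gaussians on such an auxiliary space. Expectation over that space is $\mathbf E$. Recall that
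$$\int(|f|-t)_+\le\int(|g|-t)_+\ \text{ for all }t>0\quad\Longrightarrow\quad\|f\|_Y\le\|g\|_Y.\tag{2.2}$$
In particular, conditional expectations are contractions.

A *stochastic integral operator* is a map on $CS$ of the form
$$Sx=\sum_j\beta_j\epsilon_jx(\sigma_j)+\int x\,dW.\tag{2.3}$$
Here the $\sigma_j(\omega)$ are distinct points of $\Delta$, and $\sum\beta_j(\omega)^2<\infty$. For each $\omega$, $W$ is a Gaussian white noise, independent of the signs, with a finite control measure $\kappa_\omega$. All data are measurable in $\omega$. We allow $\sigma_j$ to be defined only on a subset $\Omega_j$, off which $\beta_j$ and $x(\sigma_j)$ are taken to be zero. For fixed $x$ and $\omega$, the law of $Sx$ is that of
$$\sum_j\beta_j\epsilon_jx(\sigma_j)+\gamma\Big(\int x^2d\kappa\Big)^{1/2}.$$
Thus $\|Sx\|_Y=\|S|x|\|_Y$, and this dominates the norm of each of the two summands.

## 3. Remarks on random functions

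In this section $Y$ is an r.i. space on $\Omega$. A *partition* is a countable partition of $\Omega$ into sets of finite positive measure. Let $\mathcal F$ be a partition and let $w\ge0$ be $\mathcal F$-measurable. We call $g$ *$(\mathcal F,w)$-subgaussian* if, for each real $t$, the mean of $e^{tg}$ over each member of $\mathcal F$ is at most $e^{t^2w^2/2}$.

**Lemma 3.1.** *Let $\mathcal F_0,\mathcal F_1,\dots$ be successively finer partitions. For $1\le l\le n$ let $g_l$ be $(\mathcal F_l,w_l)$-subgaussian and $\mathcal F_{l+1}$-measurable. If $v\geq0$ is $\mathcal F_0$-measurable and $\sum w_l^2\le v^2$, then $\|\sum g_l\|_Y\le C\|v\gamma\|_Y$, where $C$ is absolute.*

*Proof.* The functions $\exp\sum_{l\le m}(tg_l-t^2w_l^2/2)$ form a supermartingale. Hence $\sum g_l$ is $(\mathcal F_0,v)$-subgaussian. Its distribution function is therefore at most an absolute multiple of that of $2v\gamma$. ∎

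Call $(u_N)$ *scattered* if each $u_N$ is a random element of $CS$ on a finite probability space, the $u_N$ are uniformly bounded, and the restrictions of $u_N$ to the cells of $\mathcal A_N$ are independent. The next lemma lets us compute laws with $\omega$ fixed and $u_N$ random. It holds for real or complex functions.

**Lemma 3.2.** *Let $A:X\to Y$ be bounded, let $(u_N)$ be scattered, and let $0<\mu(G)<\infty$. Consider the law of $Au_N$ under normalized measure on $G$. Its Prokhorov distance from its own expectation tends to zero in probability.*

*Proof.* By the Grothendieck-Maurey theorem ([19], III.F and III.H), an operator from $C(\Delta)$ into $L_1$ becomes bounded into $L_2$ after a change of density. So there is a probability $P$ equivalent to $\mu$ with
$$\|Az\|_{L_1(P)}\le C\|z\|_X,\qquad\|Az\|_{L_2(P)}\le C\|z\|_\infty\qquad(z\in CS).$$
Let $\Psi(z)=\int b\,\psi(Az)\,dP$, where $b$ is bounded and $\psi$ is smooth with compact support. Let $u'$ be an independent copy of $u=u_N$. For $F\in\mathcal A_N$ put $z_F=(u'-u)\chi_F$ and $d_F=\Psi(u+z_F)-\Psi(u)$.

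We have $\max|d_F|\le C\max\|\chi_F\|_X\to0$. By Taylor's formula,
$$\sum_F|d_F|\le C\max_\pm\Big\|A\sum\pm z_F\Big\|_{L_1(P)}+C\sum_F\|Az_F\|^2_{L_2(P)}.$$
The last sum is the average of $\|A\sum\pm z_F\|_{L_2(P)}^2$ over signs, so the right side is bounded. The Efron-Stein inequality ([1], Theorem 3.1) now gives $\operatorname{Var}\Psi(u_N)\le\mathbf E\sum|d_F|^2\to0$.

By approximation we may take $b=\chi_G\,d\mu/dP$. The laws in question are uniformly tight, and the result follows. ∎

**Lemma 3.3.** *Given $\mathcal F$, $w$ and $\delta>0$, there is $\delta'>0$ with the following property. Let $A$ and $(u_N)$ be real and as above. Suppose there are random functions $f_N$ on $\Omega$ with*
$$\mathbf Ee^{tf_N(\omega)}\le e^{t^2w(\omega)^2/2}\quad(t\in\mathbb R),\qquad\limsup_N\mathbf E\|Au_N-f_N\|_0<\delta'.$$
*Then, with probability tending to one, there is a simple $(\mathcal F,w)$-subgaussian $g$ with $\|Au_N-g\|_0<\delta$.*

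*Proof.* Choose finitely many members of $\mathcal F$ whose union has $P_0$-measure greater than $1-\delta/2$, and put $g=0$ elsewhere. On each chosen member $G$, the averaged law of $f_N$ is subgaussian with parameter $w|_G$. If $\delta'$ is small, Lemma 3.2 shows that with probability tending to one the law of $Au_N$ on $G$ is as close to it as we wish. As $G$ is nonatomic, some function on $G$ with exactly this subgaussian law is close to $Au_N$ in measure. Let $g|_G$ be its conditional expectation on a fine enough finite partition of $G$. ∎

## 4. The stochastic integral associated with an operator

Let $T:X\to Y$ be bounded, and fix pointwise versions so that $T$ is linear on $CS$. Suppose $M_1<M_2<\cdots$ are finite sets of positive integers, and $\alpha_m\ge0$ satisfy $\sum_{m\in M_k}\alpha_m^2=1$. For linear maps $A,A':CS\to L_0(\mu)$, $x\in CS$ and large $k$, put
$$[A,A']_k(x)=\sum_{m\in M_k}\alpha_m^2\sum_{F\in\mathcal A_m}x(F)\,Ah_F\,A'h_F,\qquad[A]_k=[A,A]_k.$$
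Set $n_k=1+\max M_{k-1}$.

**Proposition 4.1.** *Let $Y$ be a Köthe function space not containing $c_0$. One can choose $(M_k)$, $(\alpha_m)$ and finite measures $\nu_\omega$ on $\Delta$ so that, a.e. and for all $x\in CS$,*
$$[T]_k(x)\to\int x\,d\nu,\qquad\sum_{E\in\mathcal A_{n_k}}\big|[T]_k(\chi_E)-\nu(E)\big|\to0.\tag{4.1}$$
*If $(\sigma_j)$ measurably lists the atoms of $\nu$ and $C_jx=x(\sigma_j)$, one can also arrange that $[T,C_j]_k(x)\to\beta_jx(\sigma_j)$ a.e. for some functions $\beta_j$. Then $\kappa=\nu-\sum\beta_j^2\delta_{\sigma_j}\ge0$, and*
$$\Big\|\Big(\int x^2d\nu\Big)^{1/2}\Big\|_Y\le K_G\|T\|\,\|x\|_X.\tag{4.2}$$

*Proof.* A sequence of nonnegative functions whose convex hull is bounded in $L_0$ has convex blocks which converge a.e. to a finite limit ([6], Lemma A1.1). By (2.1) this applies, for each cell $E$, to the sequence $\sum_{F\in\mathcal A_m,F\subset E}(Th_F)^2$. A diagonal argument gives simultaneous limits $\nu(E)$. They are finitely additive on clopen sets, and so define measures. Inequality (4.2) follows from (2.1) and the Fatou property.

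For large $k$ we have $[T,C_j]_k(x)=x(\sigma_j)[T,C_j]_k(1)$. Also $|[T,C_j]_k(1)|^2\le\sup_k[T]_k(1)<\infty$ a.e. Weak compactness in a weighted $L_2$ and Mazur's theorem give further convex blocks for which all these sequences converge a.e. By Cauchy-Schwarz, $\beta_j^2\le\nu(E)$ for each cell $E$ containing $\sigma_j$. Hence $\kappa\ge0$. A final passage to a subsequence gives the second part of (4.1). ∎

Let $S$ be the operator (2.3) with these data, and put $L_J=\sum_{j\le J}\beta_jC_j$. By (4.2), $L_J$ is bounded from $X$ to $Y$. Again by (4.2), a fixed point of $\Delta$ is an atom of $\nu_\omega$ for almost no $\omega$. Distinct points eventually lie in distinct cells, so
$$[T-L_J]_k(\chi_E)\to\kappa(E)+\sum_{j>J}\beta_j^2\chi_E(\sigma_j)\quad\text{a.e.}\tag{4.3}$$

Now take independent signs $\epsilon_F$ indexed by the cells, and let $r_m=\sum_{F\in\mathcal A_m}\epsilon_Fh_F$. Define
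$$\theta^N=\prod_{N<k\le2N}\ \prod_{m\in M_k}\big(1+iN^{-1/2}\alpha_mr_m\big).$$
Every partial product has constant modulus, between $1$ and $\sqrt e$, and $(\theta^N)$ is scattered. If $\theta_{<m}$ denotes the product of the factors preceding $m$, then
$$\theta^N-1=iN^{-1/2}\sum_m\alpha_m\sum_{F\in\mathcal A_m}\theta_{<m}(F)\,\epsilon_Fh_F.\tag{4.4}$$
Any linear functional applied to (4.4) gives a martingale in the signs.

**Proposition 4.2.** *If $Y$ is an r.i. space not containing $c_0$, then $\|Sx\|_Y\le C\|T\|\,\|x\|_X$ for $x\in CS$, where $C$ is absolute.*

*Proof.* Fix $x$, and fix $\omega$ for which the limits in Proposition 4.1 hold. For $0\le t\le1$ let $\theta^N_t$ be the partial product over the blocks $N<k\le N(1+t)$. Summing over the same blocks, put
$$Z^N_t=T(x(\theta^N_t-1))(\omega),\qquad B^N_{j,t}=N^{-1/2}\sum\alpha_mr_m(\sigma_j).$$
These are martingales. By (4.4), their increments over one block are $O(N^{-1/2})$ in every $L_p$, $p<\infty$. They are therefore jointly tight, and every limit point $(Z,(B_j))$ consists of continuous martingales. The brackets of the limit are the limits of the predictable brackets, which we now compute.

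Let $\vartheta\in CS_{n_k}$ be the product preceding block $k$. Conditionally on the earlier blocks, for $m\in M_k$, the means of $|\theta_{<m}|^2$ and $\theta_{<m}^2$ are $|\vartheta|^2+O(1/N)$ and $\vartheta^2+O(1/N)$. By Proposition 4.1, block $k$ therefore contributes
$$\frac1N\int|\vartheta|^2x^2d\nu,\qquad-\frac1N\int\vartheta^2x^2d\nu,\qquad\frac iN\,\vartheta(\sigma_j)\beta_jx(\sigma_j)$$
to $\langle Z^N,\bar Z^N\rangle$, $\langle Z^N,Z^N\rangle$ and $\langle Z^N,B_j^N\rangle$ respectively, with errors $o(1/N)$ uniformly in $k$.

The $B_j$ are independent Brownian motions, and $\theta_t^N(\sigma_j)$ converges, jointly with the other processes, to $\Theta_{j,t}=\exp(iB_{j,t}+t/2)$. Let $\nu^c$ be the continuous part of $\nu$. Independence over $\mathcal A_N$ gives $\int(\theta^N_t)^2x^2d\nu^c\to e^{-t}\int x^2d\nu^c$ in mean square. Thus
$$d\langle Z,\bar Z\rangle=e^t\int x^2d\nu\,dt,\qquad d\langle Z,B_j\rangle=i\Theta_{j,t}\beta_jx(\sigma_j)\,dt,$$
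$$d\langle Z,Z\rangle=-\Big(\sum_j\Theta_{j,t}^2x(\sigma_j)^2\nu\{\sigma_j\}+e^{-t}\int x^2d\nu^c\Big)dt.$$

Put $Z'_t=\sum\beta_jx(\sigma_j)(\Theta_{j,t}-1)$ and $Z''=Z-Z'$. Since $d\Theta_j=i\Theta_j\,dB_j$, the martingale $Z''$ is orthogonal to every $B_j$. Its brackets are functions of $(B_j)$, and
$$\langle Z'',\bar Z''\rangle_1=(e-1)\int x^2d\kappa.\tag{4.5}$$
Let $R$ be a real-linear functional of $Z''$. The bounded martingale $\exp(iR+\langle R\rangle/2)$ is orthogonal to every $B_j$. By Itô's representation theorem ([18], V.3), its terminal value has conditional expectation one given $(B_j)$. So, given $(B_j)$, the variable $Z''_1$ is a centered Gaussian vector in $\mathbb C=\mathbb R^2$ whose covariance is given by its brackets. This determines the law of $Z_1$, so $Z^N_1$ converges to it in law.

Now let $\omega$ vary. By Lemma 3.2 we can fix values of the signs, along a subsequence, so that $T(x(\theta^N-1))$ converges in law to $Z_1$ on each of an exhausting sequence of subsets of $\Omega$. The Fatou property gives $\|Z_1\|_Y\le6\|T\|\,\|x\|_X$. Conditioning on $(B_j)$, we get $\|Z'_1\|_Y\le\|Z_1\|_Y$, and hence $\|Z''_1\|_Y\le2\|Z_1\|_Y$.

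The imaginary part of $Z_1'$ is $\sqrt e\sum\beta_jx(\sigma_j)\sin B_{j,1}$. Conditioning on the signs of the sines bounds $\|\sum\beta_j\epsilon_jx(\sigma_j)\|_Y$. Given $(B_j)$, the component of $Z''_1$ along a principal axis of its covariance has at least half the variance (4.5). This bounds $\|\gamma(\int x^2d\kappa)^{1/2}\|_Y$. ∎

## 5. The main construction

Throughout this section $Y$ is an r.i. space not containing $c_0$, and we keep the notation of Section 4.

**Lemma 5.1.** *Let $E$ be a cell and let $u_N=\chi_E\operatorname{Im}\theta^N$.*

*(1) Let $w\ge3\kappa(E)^{1/2}$ be measurable for a partition $\mathcal F$, and let $\delta>0$. For each sufficiently large $J$, with probability tending to one, there is a simple $(\mathcal F,w)$-subgaussian $g$ with $\|(T-L_J)u_N-g\|_0<\delta$.*

*(2) If $b\in L_1(\mu)$ and $A\subset\mathbb N$ is finite and nonempty, then $\int b\prod_{j\in A}C_ju_N\,d\mu\to0$ in probability.*

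*(3) If $f\in L_1(\lambda)$, then $\int fu_N^2\,d\lambda\to(\sinh1)\int_Ef\,d\lambda$ in probability.*

*Proof.* (1) For fixed $\omega$, (4.4) shows that $(T-L_J)u_N$ is subgaussian with parameter $2v_N$, where
$$v_N^2=N^{-1}\sum_{N<k\le2N}[T-L_J]_k(\chi_E).$$
Multiply it by $\min(1,w/(2v_N))$ to obtain $f_N$. The change has $L_2$-norm in the signs at most $(2v_N-w)_+$. By (4.3), the limit of this quantity is at most $2(\sum_{j>J}\beta_j^2)^{1/2}$, which tends to zero a.e. as $J\to\infty$. Apply Lemma 3.3.

(2) The second moment is a double integral over $(\omega,\omega')$. For almost every pair, the points $\sigma_j(\omega)$, $\sigma_j(\omega')$, $j\in A$, are distinct. For large $N$ the values of $u_N$ at these points are independent with mean zero. Apply dominated convergence.

(3) On $E$, the mean of $u_N^2$ is $\frac12(|\theta^N|^2-\mathbf E(\theta^N)^2)$, which tends to $\sinh1$. Now use independence over $\mathcal A_N$. ∎

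**Theorem 5.2.** *There is an absolute constant $c>0$ with the following property. If $\|Tz\|_Y\ge\|z\|_X$ for all $z$, and $Y$ has no sublattice isomorphic to $\ell_2$, then $\|Sx\|_Y\ge c\|x\|_X$ for $x\in CS$.*

*Proof.* Let $x\ge0$ with $\|x\|_X=1$, and suppose $\|Sx\|_Y<\eta$. We construct a disjoint $\ell_2$-sequence when $\eta$ is a small enough absolute constant. Let $x^*\ge0$ be a norm-one functional with $\int x^*x=1$. Choose a partition $\mathcal F_0$ and an $\mathcal F_0$-measurable $v$ lying between $(\int x^2d\kappa)^{1/2}$ and twice this function.

We construct functions $u_l\in CS$, supported on cells $E_l$, in successive generations. The cells of one generation list some $\mathcal A_m$, where $m$ is so large that $x$ and all the $u_l$ of earlier generations belong to $CS_m$. Write $x_l=x(E_l)$ and $J_0=0$.

At step $l$ choose a countably valued $w_l$ with $3\kappa(E_l)^{1/2}\le w_l\le6\kappa(E_l)^{1/2}$. Let $\mathcal F_l$ refine $\mathcal F_{l-1}$ and make $w_l$ and the previously chosen $g_{l-1}$ measurable. Let $\delta_l$ be the tolerance required by the gliding hump for the error $2^{-l}\eta/\|x\|_\infty$. Choose $J_l>J_{l-1}$ large enough for Lemma 5.1(1), and so that
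$$\Big\|\sum_{j>J_l}\beta_j\epsilon_jx(\sigma_j)\Big\|_Y\le2^{-l}\eta.\tag{5.1}$$
This is possible by Lévy's maximal inequality and order-continuity.

Let $I_l=(J_{l-1},J_l]$. Choose simple functions $b_j$, $j\in I_l$, with
$$\sum_{j\in I_l}\|b_j-\beta_jx(\sigma_j)\|_Y\le2^{-l}\eta.$$
Let $\mathcal P_l$ be a finite disjoint family of sets of finite positive measure, such that these $b_j$ are constant on each set and vanish off the union.

By Lemma 5.1 we can choose $u_l$, with $|u_l|\le\sqrt e\,\chi_{E_l}$, and a simple $(\mathcal F_l,w_l)$-subgaussian $g_l$, so that
$$\|Tu_l-L_{J_l}u_l-g_l\|_0<\delta_l,\qquad\int x^*xu_l^2\ge\int_{E_l}x^*x,\tag{5.2}$$
$$\Big|\int_G\Big(\prod_{j\in A}C_j(\phi+tu_l)-\prod_{j\in A}C_j\phi\Big)d\mu\Big|\le2^{-l-J_n}\mu(G).\tag{5.3}$$
Here (5.3) is required for all $n\le l$, $G\in\mathcal P_n$, $\emptyset\ne A\subset I_n$, $|t|\le1$, and $\phi\in\operatorname{span}\{u_1,\dots,u_{l-1}\}$ with $\|\phi\|_\infty\le1$. On expanding the product, this follows from finitely many instances of Lemma 5.1(2).

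The induction yields disjoint $y_l\in Y$ with
$$\sum_lx_l\|Tu_l-L_{J_l}u_l-g_l-y_l\|_Y\le\eta.\tag{5.4}$$
Let $V_s=\sum u_l$ and $z_s=\sum x_ly_l$, both sums being over generation $s$.

Let $(a_s)$ be any finitely supported real sequence with $\sum a_s^2=1$, and put
$$\Pi=\prod_s(1+ia_sV_s).$$
The partial products have modulus between $1$ and $e^{e/2}<4$. Hence $\Pi-1=\sum c_lu_l$, where the scalars $c_l$ satisfy $|a_s|\le|c_l|\le4|a_s|$ in generation $s$. The partial sums of this series are bounded by 5. Moreover
$$|\Pi-1|\ge\frac{|\Pi|^2-1}{5}\ge\frac15\sum a_s^2V_s^2.$$
So (5.2) gives $\|x(\Pi-1)\|_X\ge1/5$. Taking real and imaginary parts,
$$\tfrac1{10}\le\Big\|\sum c_lx_lTu_l\Big\|_Y\le10\|T\|.\tag{5.5}$$

Since $\sum|c_l|^2x_l^2w_l^2\le(24v)^2$, Lemma 3.1 gives
$$\Big\|\sum c_lx_lg_l\Big\|_Y\le C\|v\gamma\|_Y\le2C\eta.\tag{5.6}$$

Next we have
$$\sum_lc_lx_lL_{J_l}u_l=\sum_n\sum_{j\in I_n}\beta_jx(\sigma_j)\,C_j\Big(\sum_{l\ge n}c_lu_l\Big).\tag{5.7}$$
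Fix $n$, and let $\phi$ be one tenth of the real or imaginary part of $\sum_{l\ge n}c_lu_l$. Its coefficients and partial sums are bounded by one. Telescoping (5.3) gives $|\int_G\prod_{j\in A}C_j\phi\,d\mu|\le2^{-J_n}\mu(G)$. Therefore, for every choice of signs,
$$\int_G\prod_{j\in I_n}(1+\epsilon_jC_j\phi)\,d\mu\le2\mu(G)\qquad(G\in\mathcal P_n).$$

We now argue as for multiplicative systems [10]. If $\psi$ is convex, Jensen's inequality gives, pointwise,
$$\psi\Big(\sum_{j\in I_n}b_jC_j\phi\Big)\le\mathbf E\Big[\psi\Big(\sum_{j\in I_n}b_j\epsilon_j\Big)\prod_{j\in I_n}(1+\epsilon_jC_j\phi)\Big].$$
Take $\psi(y)=(|y|-t)_+$, integrate, and note that $2\psi(y)\le\psi(2y)$. By (2.2),
$$\Big\|\sum_{j\in I_n}b_jC_j\phi\Big\|_Y\le2\Big\|\sum_{j\in I_n}b_j\epsilon_j\Big\|_Y.$$
It follows that the $n$th term of (5.7) has norm at most $C2^{-n}\eta$. Here we use $\|Sx\|_Y<\eta$ for $n=1$ and (5.1) for $n>1$.

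Combining this with (5.4) and (5.6), we obtain $\|\sum c_lx_l(Tu_l-y_l)\|_Y\le C\eta$ with $C$ absolute. If $C\eta\le1/20$, then (5.5) and disjointness give
$$\tfrac1{80}\le\Big\|\sum a_sz_s\Big\|_Y\le10\|T\|+1.$$
The disjoint sequence $(z_s)$ does not depend on $(a_s)$, so it is equivalent to the basis of $\ell_2$. ∎

When $\nu$ has no atoms, Riesz products can be replaced by signs.

**Lemma 5.3.** *Suppose $\nu_\omega$ is continuous for a.e. $\omega$. Let $E$ be clopen, let $w\ge3\nu(E)^{1/2}$ be measurable for a partition $\mathcal F$, and let $\delta>0$. Then there are $h\in CS$ and a simple $(\mathcal F,w)$-subgaussian $g$ with*
$$|h|=\chi_E,\qquad\int h\,d\lambda=0,\qquad\Big\|\int h\,d\nu\Big\|_0<\delta,\qquad\|Th-g\|_0<\delta.$$

*Proof.* Fix a large integer $K$. At each point of $E$ run the walk $N^{-1/2}\sum\alpha_mr_m$ through the blocks $N<k\le(K+1)N$, and stop it when its modulus first reaches or exceeds one. This defines a scattered sequence $(u_N)$ supported on $E$, with $\int u_N\,d\lambda=0$ and $|u_N|\le1+N^{-1/2}$.

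Let $p_k$ be the probability that the walk at a given point is still running at the start of block $k$. Computing $\mathbf Eu_N^2$ gives $N^{-1}\sum p_k\le1+o(1)$. The probability of never stopping is thus at most $(1+o(1))/K$. By independence over $\mathcal A_N$, with probability tending to one we have $\lambda(E\cap\{|u_N|<1\})\le2/K$. In that event there is $h\in CS$ with $|h|=\chi_E$, $\int h\,d\lambda=0$ and $\|h-u_N\|_1\le C/K$.

If $K$ is large, $\|h-u_N\|_X$ is then small. So $T(h-u_N)$ and, by (4.2), $\int|h-u_N|\,d\nu$ are small in measure. Also $\int u_N\,d\nu_\omega\to0$ in mean square, since $\nu_\omega$ is continuous. It remains to apply Lemma 3.3 to $Tu_N$.

For fixed $\omega$, let $Q_N$ be the predictable variation of the martingale $Tu_N(\omega)$, the signs being revealed one at a time. Then
$$\mathbf EQ_N\le N^{-1}\sum p_k[T]_k(\chi_E)\le\nu(E)+o(1).$$
For fixed $n$, $Q_N$ is a sum of independent contributions from the cells $F\in\mathcal A_n$, each at most $K\nu(F)+o(1)$. Hence $\limsup\operatorname{Var}Q_N\le K^2\sum\nu(F)^2$, which is arbitrarily small.

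Let $f_N$ be this martingale stopped just before its predictable variation would exceed $w^2$. It is subgaussian with parameter $w$, and $Tu_N-f_N\to0$ in probability. Thus Lemma 3.3 applies. ∎

## 6. Lattices with nontrivial concavity

In this section $Y$ need not be rearrangement-invariant.

**Theorem 6.1.** *Suppose that either*

*(a) $Y$ is a separable Banach lattice with nontrivial concavity and no sublattice isomorphic to $\ell_2$, or*

*(b) $Y$ is a separable Orlicz space $L_\Phi$ on $[0,1]$ or $[0,\infty)$.*

*Then every Banach lattice $X$ which embeds into $Y$ is lattice-isomorphic to a sublattice of $Y(L_2)$. If $X$ is nonatomic and represented on $\Delta$, there is a random measure $\nu$ with $\|x\|_X\approx\|(\int x^2d\nu)^{1/2}\|_Y$ on $CS$.*

*Remark.* The last conclusion is a cone-embedding of $X_{1/2}$ into $Y_{1/2}$ in the sense of [9]. Theorem 6.8 of [9] provides one for r.i. spaces of nontrivial concavity which are strictly 2-convex or of Orlicz-Lorentz type. This includes the reflexive Orlicz spaces.

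*Proof.* Let $T$ be the embedding, and represent $Y$ as a Köthe space. The atomic band of $X$, with atoms $e_n$, lattice-embeds into $Y(\ell_2)$ by $\sum c_ne_n\mapsto(c_n|Te_n|)_n$. For the nonatomic band it suffices to find $\nu$. Indeed, choose measurably maps $q_\omega:[0,1]\to\Delta$ carrying Lebesgue measure to normalized $\nu_\omega$. Then $x\mapsto\nu_\omega(\Delta)^{1/2}x\circ q_\omega$ is the required lattice embedding.

Take $\nu$ from Proposition 4.1. For $x\in CS$ with $\|x\|_X=1$, put $f=(\int x^2d\nu)^{1/2}$.

(a) Let $f_k=[T]_k(x^2)^{1/2}$. The two-sided form of (2.1) gives $\|(\sum a_k^2f_k^2)^{1/2}\|_Y\approx\|a\|_2$, with constants independent of $x$. If $\|f\|_Y$ is small enough, the same holds for $f_k-f$. But $f_k-f\to0$ a.e., so the gliding hump gives a disjoint $\ell_2$-sequence. Hence $\|f\|_Y$ is bounded below, and (4.2) gives the upper bound.

(b) We may assume that $\Phi$ satisfies $\Delta_2$ everywhere. Put $\rho(y)=\int\Phi(|y|)\,d\mu$ and $f_{k,E}=[T]_k(\chi_E)^{1/2}$. After passing to a subsequence,
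$$\varphi_E(t)=\lim_k\rho\big(t(f_{k,E}-\nu(E)^{1/2})\big)$$
exists for all cells $E$ and all $t\ge0$.

The Brezis-Lieb lemma [3] says that $\rho(y_k)-\rho(y_k-y)\to\rho(y)$ if $(y_k)$ is bounded in $Y$ and $y_k\to y$ a.e. For $g\in Y$ it gives
$$\lim_k\rho\big((g^2+t^2f_{k,E}^2)^{1/2}\big)=\rho\big((g^2+t^2\nu(E))^{1/2}\big)+\varphi_E(t).\tag{6.1}$$
To see this, note that $y_k-y$ here differs from $t(f_{k,E}-\nu(E)^{1/2})$ by a function which is dominated by $2|g|$ and tends to zero a.e.

Suppose $x\in CS_n$, and choose positive integers $N_E$ for $E\in\mathcal A_n$. For any large indices $k(E,l)$, the function
$$\Big(\sum_Ex(E)^2N_E^{-1}\sum_{l\le N_E}f^2_{k(E,l),E}\Big)^{1/2}$$
has norm $\approx1$. Letting the indices tend to infinity one at a time and using (6.1), we get
$$\rho(f)+\sum_EN_E\,\varphi_E\big(|x(E)|N_E^{-1/2}\big)\approx1.$$
Put $\pi_n(E)=\limsup_{t\to0}\varphi_E(t)/t^2$. Taking upper limits in the $N_E$ yields $\|f\|_Y+(\sum\pi_n(E)x(E)^2)^{1/2}\approx1$, uniformly in $n$.

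Place the mass $\pi_n(E)$ at a point of $E$, and let $\pi$ be a weak$^*$ cluster point of the resulting measures. Then $\nu_\omega+\chi_{[0,1]}(\omega)\pi$ is the required random measure. ∎

## 7. The main results

**Theorem 7.1.** *Let $Y$ be an r.i. space on $[0,1]$ or $[0,\infty)$. Suppose that $Y$ has no sublattice isomorphic to $c_0$ or $\ell_2$, or that $Y$ is a separable Orlicz space. Let $X$ be a separable nonatomic order-continuous Banach lattice, represented on $\Delta$. Then $X$ embeds into $Y$ if and only if there is a stochastic integral operator $S$ with $\|Sx\|_Y\approx\|x\|_X$ on $CS$.*

*Proof.* Sufficiency is clear. In the first case, necessity follows from Proposition 4.2 and Theorem 5.2. In the second, use Theorem 6.1 and take $\beta_j=0$ and $\kappa=\nu$. Since $q_Y<\infty$, we have $\|w\gamma\|_Y\approx\|w\|_Y$. ∎

We now bring in the symmetry of $X$.

**Lemma 7.2.** *Let $X$ be a separable r.i. space on $\Delta$, let $Y$ be an r.i. space not containing $c_0$, and let $S:X\to Y$ be a bounded stochastic integral operator. There is an exchangeable process $\xi$ such that, for each $x\in CS$,*
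$$\Big\|\int x\,d\xi\Big\|_Y=\lim_n\|Sx_n\|_Y$$
*for some $x_n\in CS$ equimeasurable with $x$. It is nonzero if $S\neq0$. It has jumps exactly when $\kappa+\sum\beta_j^2\delta_{\sigma_j}$ has atoms on a set of positive measure.*

*Proof.* We may assume that the $\sigma_j$ include all atoms of $\kappa$. Let $\kappa^c$ be the continuous part of $\kappa$, and put
$$a_0=\kappa^c(\Delta)^{1/2},\qquad a_j=\big|\beta_j\epsilon_j+\kappa\{\sigma_j\}^{1/2}\gamma_j\big|.$$
These functions live on an extension of $\Omega$, which we identify with $\Omega$. With fresh signs they define $\xi$.

Let $\tau$ be the shift on $\Delta$. For $t\in F\in\mathcal A_N$ set $u_N(t)=x(d_F\cdot\tau^Nt)$, where the $d_F$ are independent uniform elements of the group $\Delta$. Only finitely many of their coordinates matter. So $(u_N)$ is scattered, and each $u_N$ is equimeasurable with $x$.

For fixed $\omega$, any finitely many of the $u_N(\sigma_j)$ are eventually independent with the law of $x$. Also $\int u_N^2d\kappa^c\to a_0^2\|x\|_2^2$ in probability. Thus the averaged law of $Su_N$ converges to that of $\int x\,d\xi$. By Lemma 3.2 there are values $x_n$ of a subsequence of $(u_N)$ such that $Sx_n$ converges in law to $\int x\,d\xi$ over each of an exhausting sequence of subsets of $\Omega$.

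For fixed $\omega$, the variables $S\chi_F$ on disjoint cells are independent and symmetric. The contraction principle ([14], Theorem 4.4) gives
$$\Pr(|Sx_n|>t)\le2\Pr(\|x\|_\infty|S1|>t).$$
It follows that $(Sx_n)^*\to(\int x\,d\xi)^*$ a.e., with the majorant $\|x\|_\infty D_2(S1)^*\in Y$. Order-continuity completes the proof. ∎

**Theorem 7.3.** *Let $Y$ be an r.i. space on $[0,1]$ or $[0,\infty)$. Suppose that $Y$ has no sublattice isomorphic to $c_0$ or $\ell_2$, or that $Y$ is a separable Orlicz space. Then an r.i. space $X$ on $[0,1]$ is isomorphic to a subspace of $Y$ if and only if $X=Y_\xi$ for some exchangeable process $\xi$.*

*Proof.* If $X$ embeds into $Y$, it does not contain $c_0$ and so is order-continuous. Apply Theorem 7.1 and Lemma 7.2. The converse holds by the definition of $Y_\xi$. ∎

*Remark.* If some $a_j$ with $j\geq1$ is nonzero, then $\|x\|_Y\le C\|x\otimes a_j\|_Y\le C\|\int x\,d\xi\|_Y$. Thus every $Y_\xi$ either equals $L_2$ or is contained in $Y[0,1]$.

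We now allow $Y$ to contain $\ell_2$ as a sublattice.

**Theorem 7.4.** *Let $Y$ be an r.i. space on $[0,1]$ or $[0,\infty)$ not containing $c_0$. Let $X$ be an r.i. space on $[0,1]$ which embeds into $Y$. Then $X=L_2$, or $X\subset Y[0,1]$, or the Haar basis of $X$ is equivalent to a disjoint sequence in $Y$.*

*Proof.* Let $\|Tx\|_Y\ge\|x\|_X$. If $\nu$ has atoms on a set of positive measure, then Proposition 4.2, Lemma 7.2 and the preceding remark give $X\subset Y[0,1]$. So suppose that $\nu=\kappa$ is continuous a.e. If $\nu\ne0$, the same results give $\|x\|_2\le C\|x\|_X$.

We build a system $(h_n)_{n\ge1}$ distributed like the nonconstant Haar functions. Here $|h_n|=\chi_{E_n}$, $E_1=\Delta$, $E_{2n}=\{h_n=1\}$ and $E_{2n+1}=\{h_n=-1\}$. Put $v_0=0$ and $v_n=(\nu(E_n)/\lambda(E_n))^{1/2}$. Let $s_n$ be countably valued and lie between $|v_n-v_{[n/2]}|$ and twice this function. Set
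$$w_n=3\lambda(E_n)^{1/2}(s_1+\dots+s_n)\ge3\nu(E_n)^{1/2}.$$
Let $\mathcal F_n$ refine $\mathcal F_{n-1}$ and make $s_n$ and $g_{n-1}$ measurable. Choose $h_n$ and $g_n$ by Lemma 5.3, with a small $\delta=\delta_n$.

For $m=2n$ and $m=2n+1$ we have
$$|v_m-v_n|\le\min\Big(v_n,\ \lambda(E_n)^{-1/2}\Big|\int h_n\,d\nu\Big|^{1/2}\Big).$$
Since $v_n\gamma\in Y$, we can choose the $\delta_n$ so that $\sum\|s_n\gamma\|_Y<\infty$. We can also ensure that there are disjoint $y_n$ with $\|Th_n-g_n-y_n\|_Y\le2^{-n-2}\|h_n\|_X$.

Let $x=\sum c_nh_n$ be a finite sum. Write $g_n=\sum_{l\le n}g_{n,l}$, where $g_{n,l}=g_ns_l/(s_1+\dots+s_n)$. Then $g_{n,l}$ is $(\mathcal F_n,3\lambda(E_n)^{1/2}s_l)$-subgaussian. Applying Lemma 3.1 for each $l$, starting from $\mathcal F_l$, we get
$$\Big\|\sum c_ng_n\Big\|_Y\le C\|x\|_2\sum_l\|s_l\gamma\|_Y.$$
Put $Rx=\sum c_ny_n$. Since $|c_n|\,\|h_n\|_X\le2\|x\|_X$, we have $\|Tx-\sum c_ng_n-Rx\|_Y\le\frac12\|x\|_X$.

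If $\nu=0$, then all $g_n$ vanish and $(h_n)$ is equivalent to $(y_n)$. Otherwise
$$\|x\|_X\approx\|x\|_2+\|Rx\|_Y.\tag{7.1}$$

Suppose in this last case that $X\ne L_2$. Choose a finite combination $x$ of the $\chi_{E_n}$ with $\|x\|_X=1$ and $\|x\|_2$ small. Let $\tilde r_k=\sum_{2^k\le n<2^{k+1}}h_n$, and for large $k$ put $z_k=R(x\tilde r_k)$. The $z_k$ are disjoint, and they satisfy an upper $\ell_2$-estimate by (2.1). Conditional expectation and Khintchine's inequality give $\|x\sum a_k\tilde r_k\|_X\ge2^{-1/2}\|a\|_2$. So (7.1) gives a lower $\ell_2$-estimate as well.

After reindexing $(z_k)$, (7.1) says that $(h_n)$ is equivalent to the disjoint sequence $(\|h_n\|_2z_n,y_n)$ in $Y\oplus Y$. In either case the constant function can be placed in a further copy of $Y$. Finite powers of $Y$ are lattice-isomorphic to $Y$, and the theorem follows. ∎

**Corollary 7.5.** *Let $X$ and $Y$ be r.i. spaces on $[0,1]$ with no sublattice isomorphic to $c_0$ or $\ell_2$. If each embeds into the other, then $X=Y$.*

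*Proof.* Neither space is $L_2$. Apply Theorem 7.3 and the remark after it in both directions. ∎

## 8. Examples

We first show that both exclusions in Theorem 7.3 are needed. We use a standard interpolation construction (cf. [16], 2.g).

Let $U$ have a normalized 1-unconditional basis $(e_j)$, and let $(m_j)$ be a subsequence of $(2^{2^n})_{n\geq1}$. For $z\in L_1[0,1]$ put
$$k_j(z)=\inf\{m_j\|z'\|_1+m_j^{-1}\|z''\|_3:\ z=z'+z''\}.$$
Let $Z$ be the space of those $z$ for which $\sum k_j(z)e_j$ converges, normed by the norm of this sum. Up to normalization, $Z$ is a separable r.i. space with $L_3\subset Z$ and $q_Z\le3$. Let $f_j=m_j^2\chi_{G_j}$, where the $G_j$ are disjoint sets of measure $m_j^{-3}$.

**Lemma 8.1.** *For each $r\ge0$ we have $\|\sum b_jf_j|\gamma|^r\|_Z\approx\|\sum b_je_j\|_U$.*

*Proof.* Hölder's inequality gives $k_j(z)\ge m_j\int_{G_j}|z|$, which proves the lower estimate. For the upper estimate, note that $k_l(f_j|\gamma|^r)\le C\min(m_l/m_j,m_j/m_l)$. These minima are summable over all pairs $l\ne j$. ∎

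Take for $U$ the space $L_p$, $1<p<3/2$, with its Haar basis and an equivalent norm. This basis is boundedly complete, so $Z$ does not contain $c_0$. By the lemma, $L_p$ embeds into $Z$. However $\|\chi_{G_j}\|_Z\ge m_j^{-2}$, so $L_p\not\subset Z$, and $L_p$ is not of the form $Z_\xi$. Thus $\ell_2$ must be excluded in Theorem 7.3.

The next theorem shows that $c_0$ must be excluded too. Its embeddings come from the sharp maximal function of Fefferman and Stein [7].

**Theorem 8.2.** *Let $2<r<\infty$, and let $\mathcal R$ be the class of separable $r$-convex r.i. spaces on $[0,1]$ with finite upper Boyd index. There is a continuum of distinct spaces $Y\in\mathcal R$, with $L_r\not\subset Y$, each of which contains an isomorphic copy of every member of $\mathcal R$.*

*Proof.* Let $U$ have Pełczyński's universal basis, so that every normalized unconditional basis is equivalent to a subsequence of $(e_j)$ ([15], 2.d.10). Let $Y$ and $U_r$ be the $r$-convexifications of $Z$ and $U$. Then $Y\in\mathcal R$ and $L_r\not\subset Y$. By Lemma 8.1, the map $(v_{jn})\mapsto\sum_{j,n}v_{jn}f_j^{1/r}\gamma_n$ embeds $U_r(\ell_2)$ into $Y$.

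For $m=2^{2^n}$, the quantity $m^2\|\chi_{[0,m^{-3}]}\|_Z$ is at least one if $m\in\{m_j\}$, and it tends to zero along the other values of $m$. So subsequences with infinite symmetric difference give distinct spaces.

Let $X\in\mathcal R$, represented on $\Delta$. Let $V$ be the completion of the finitely supported families indexed by the cells under the norm
$$\|(b_F)\|_V=\Big\|\sup_F|b_F|\chi_F\Big\|_X.$$
This lattice is $r$-convex. Its normalized basis is therefore equivalent to a subsequence of the basis of $U_r$, and $V(L_2)$ embeds into $Y$.

For $x\in CS$ of mean zero, let $x_F$ be its average on $F$. The element $(\lambda(F)^{-1/2}(x-x_F)\chi_F)_F$ of $V(L_2)$ depends linearly on $x$. Its norm is $\|x^\#\|_X$, where
$$x^\#=\sup_F\Big(\frac1{\lambda(F)}\int_F|x-x_F|^2\Big)^{1/2}\chi_F.$$
Let $Mx=\sup_F|x_F|\chi_F$. We have $(x^\#)^2\le M(x^2)$, and the 2-concavification of $X$ has lower Boyd index greater than one. Hence $\|x^\#\|_X\le C\|x\|_X$.

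Conversely, the dyadic Fefferman-Stein inequality states that
$$\lambda(Mx>2t,\ x^\#\le\varepsilon t)\le2\varepsilon\lambda(Mx>t).$$
It gives $\frac12\|Mx\|_X\le\|D_{2\varepsilon}\|\,\|Mx\|_X+\varepsilon^{-1}\|x^\#\|_X$. Since $q_X<\infty$, a small $\varepsilon$ yields $\|x\|_X\le C\|x^\#\|_X$. Thus the mean zero subspace of $X$, which contains a copy of $X$, embeds into $Y$. ∎

*Remark.* These spaces are $r$-convex, so they contain no disjoint sequence equivalent to the basis of $\ell_2$ or to the Haar basis of $L_r$. Hence the conclusions of Theorems 7.3 and 7.4 and of Corollary 7.5 all fail for them. They also show that concavity cannot simply be omitted from Corollaries 7.4 and 7.6 of [9].

Our last example answers the question following Theorem 7.1 of [9]. It also shows that $Y(L_2)$ cannot be replaced by a finite power of $Y$ in Theorem 6.1, even when both lattices are strictly 2-convex.

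**Theorem 8.3.** *There is a 3-convex, 4-concave Orlicz space $L_\Phi[0,1]$ containing a 3-convex unconditional basic sequence which is not equivalent to any disjoint sequence in $L_\Phi[0,1]$.*

*Proof.* We take
$$\Phi(t)=t^3+\sum_j\Phi_j(t),\qquad\Phi_j(t)=c_jt^3\min(1,t/b_j)^{1/j}.$$
Then $\Phi(t)/t^3$ increases and $\Phi(t)/t^4$ decreases. So $\Phi$ is equivalent to an Orlicz function with the stated convexity and concavity. Put $\rho(y)=\int\Phi(|y|)$.

The parameters are chosen inductively, starting from $H_0=1$. At step $j$ we omit the subscript $j$. Let
$$p=3+1/j,\qquad\beta=2^{-j-1},\qquad A=2+\sum_{l<j}c_l.$$
Choose an integer $L$ so that $\tau=L^{-1/p}$ satisfies $\tau^{1/(j+1)-1/j}\ge jA$. Put $\theta=\tau^{1/j}$ and $K=j\tau^{-3}$, and choose $c\ge A\beta^{-3/2}(2K)^{1/2}/\theta$. Choose $b$ so large that
$$c(H_{j-1}/b)^{1/j}\le2^{-j},\qquad\alpha:=(cb^3)^{-1}\le\beta,\qquad N:=\lceil K/\alpha\rceil\ge2L.$$
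Finally choose $H\ge Nb$ with $N(b/H)^3\le\beta$. For $t\le H$, the later terms of $\Phi$ have sum at most $t^3$. Hence $\Phi(t)\le At^3+cb^{-1/j}t^p$ on this range, and $cb^{-1/j}\le1$.

On a set of measure $\beta$ take functions $u_1,\dots,u_N$ which are independent and symmetric for normalized measure, each of modulus $b$ on a set of measure $\alpha$ and zero elsewhere. Let $v_n=H\chi_{G_n}$, where the $G_n$ have measure $\theta/\Phi(H)$. The set of measure $\beta$ and the $G_n$, for all steps, can be taken mutually disjoint in $[0,1]$. The functions $y_{jn}=u_{jn}+v_{jn}$ form an unconditional basic sequence. We claim that it is equivalent to the basis of the 3-convex modular space defined by
$$\Gamma(s)=\sum_j\Gamma_j(s),\qquad\Gamma_j(s)=\sum_n\big(|s_{jn}|^{p_j}+\theta_j|s_{jn}|^3\big).$$

Suppose $\Gamma(s)\le1$, and consider one block. Rosenthal's inequality and Hölder's inequality give, for $3\le q\le4$,
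$$\int\Big|\sum s_nu_n\Big|^q\le C\big(\alpha b^q\|s\|_q^q+(\alpha b^2\|s\|_2^2/\beta)^{q/2}\big)\le C\big(\alpha b^q\|s\|_q^q+R^{q/3}\big),$$
where $R=\beta^{-3/2}(2K)^{1/2}c^{-1}\|s\|_3^3\le\theta\|s\|_3^3/A\le1$. Taking $q=3$ and $q=p$, we get $\rho(\sum s_nu_n)\le C\Gamma_j(s)$. Also $\rho(s_nv_n)\le\theta|s_n|^3$. This proves the upper estimate.

Conversely, suppose $\sup|s_{jn}|\le1$. The Paley-Zygmund inequality and the superadditivity of $\Phi(\sqrt t)$ give
$$C\rho\Big(\sum s_nu_n\Big)\ge\sum\rho(s_nu_n)\ge\sum|s_n|^p.$$
Moreover $\rho(s_nv_n)\ge\theta|s_n|^3/2$ when $|s_n|\ge b/H$. Therefore $\Gamma(s)\le C\rho(\sum s_{jn}y_{jn})+1$. Since $(y_{jn})$ is unconditional and bounded away from zero, this proves the lower estimate and the claim.

Now suppose that a disjoint sequence $(z_{jn})$ in $L_\Phi[0,1]$ is equivalent to this basis. Then $\rho(z_{jn})\ge d$ for some fixed $d>0$. In block $j$, at least $L$ of the functions have support of measure at most $2/N\le2\alpha/K$. Let $z$ be one of them.

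The integral of $\Phi_j(|z|)$ over $\{|z|\le b/\tau\}$ is at most $(2\alpha/K)cb^3\tau^{-3}=2/j$. For $t>b/\tau$ we have $\Phi_j(\tau t)=\tau^3\Phi_j(t)$. For $l>j$ we have $\Phi_l(\tau t)\ge\tau^{3+1/(j+1)}\Phi_l(t)$. Replacing $t$ by $\tau t$ multiplies the sum of the remaining terms of $\Phi$ by at least $\tau^3/A$. Thus, for large $j$,
$$\rho(\tau z)\ge A^{-1}\tau^{3+1/(j+1)}(d-2/j)\ge\frac jL(d-2/j).$$
So $\tau$ times the sum of these $L$ functions has modular at least $jd-2$. But the corresponding value of $\Gamma$ is $L\tau^p+\theta L\tau^3=2$. This is a contradiction as $j\to\infty$. ∎
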